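\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\SOS}{\operatorname{SOS}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\poly}{\operatorname{poly}}
\numberwithin{equation}{section}

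\begin{document}

\title{A cardinality constraint makes MAX DI-CUT\\ hard to approximate beyond one half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}
\noindent
Cardinality-constrained MAX DI-CUT asks for $k$ vertices of a directed graph such that the arcs leaving them have maximum total weight. In 2001, Ageev, Hassin and Sviridenko obtained a $\frac12$-approximation by rounding a linear program. Semidefinite programming does much better if either the cardinality constraint or the directions are dropped, but for this problem $\frac12$ has remained the best known ratio.

We show that $\frac12$ is optimal, assuming the Small Set Expansion Hypothesis, even for unweighted acyclic graphs. The same reduction shows that $\frac12$ is optimal for cardinality-constrained assortment optimization under the Markov chain choice model. The hard instances come from a blueprint, in the sense of Brakensiek, Huang, Potechin and Zwick, in which two of the three biases have weight zero in the cardinality constraint.

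We also determine, with no complexity assumption, how far the Sum-of-Squares hierarchy gets above $\frac12$ when the density $q=k/n$ is a small constant. A constant number of rounds gives a ratio of $\frac12+\Omega((q\log\frac1q)^{1/3})$, while $\Omega(n)$ rounds still have an integrality ratio of $\frac12+O((q\log\frac1q)^{1/3})$.
\end{abstract}

\section{Introduction}

The input to MAX DI-CUT is a loopless directed graph $G=(V,E)$ on $n$ vertices with nonnegative arc weights. The value $\val(S)$ of a set $S\subseteq V$ is the total weight of the arcs $(u,v)$ with $u\in S$ and $v\notin S$. When $S$ is unrestricted, the problem is understood almost exactly: under the Unique Games Conjecture (UGC), the best ratio achievable in polynomial time lies between $0.87446$ and $0.87461$ \cite{BHPZ23}.

In \emph{cardinality-constrained} MAX DI-CUT, which we abbreviate as CC-DI-CUT, we are also given an integer $k$ and must have $|S|=k$. We write $\OPT$ for the optimum and call $q=k/n$ the \emph{density}. This problem is a basic example of non-monotone submodular maximization with a size constraint. Ageev, Hassin and Sviridenko \cite{AHS01} gave a $\frac12$-approximation algorithm based on pipage rounding. Running it for every size up to $k$ gives the same ratio for the constraint $|S|\le k$; see also \cite{GKNS22}.

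It is natural to expect semidefinite programming (SDP) to improve on this. In undirected graphs, pipage rounding also gives $\frac12$ \cite{AS04}. Feige and Langberg \cite{FL01} beat that ratio by a constant for all $k$, and Raghavendra and Tan \cite{RT12} reached about $0.858$ at constant density. In directed graphs, SDP beats $\frac12$ when $k$ is close to $n/2$ \cite{HZ02,JS05}. No improvement is known for general $k$, and to our knowledge no hardness result, under any assumption, has matched $\frac12$.

In this paper we close the gap from the hardness side. Under the Small Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer \cite{RS10}, the algorithm of \cite{AHS01} is optimal.

\subsection{The blueprints of Brakensiek, Huang, Potechin and Zwick}

We first recall the idea on which our construction is based. A Sum-of-Squares (SoS) relaxation gives each vertex a \emph{bias} $p\in[0,1]$, its supposed probability of lying in $S$. It gives each arc a \emph{configuration} $(p,p',z)$, where $p$ and $p'$ are the biases of the tail and the head, and $z\le\min(p,1-p')$ is the supposed probability that the arc is cut. Threshold rounding \cite{RT12,ABG16} puts a vertex of bias $p$ in $S$ with some probability $t(p)$, and uses Gaussian projections to correlate these decisions.

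Brakensiek, Huang, Potechin and Zwick \cite{BHPZ25} describe hard instances of MAX BISECTION by \emph{blueprints}. A blueprint is a weighted list of configurations together with a measure on the biases, and $t$ must preserve the mean of this measure. Their key observation is that the measure may vanish on most of the biases. The cardinality constraint then pins $t$ on the remaining ones, and configurations that involve the weightless biases penalize the pinned values. In this way they show that the framework of \cite{RT12,ABG16} falls short of the Goemans--Williamson ratio by more than $3\cdot10^{-5}$. We apply the same mechanism to directed cuts of small density, where the loss turns out to be as large as it can be.

\subsection{Summary of Results}

\begin{theorem}[Main Theorem]\label{thm:main}
Assume SSEH. For every $\eps>0$, it is NP-hard to approximate CC-DI-CUT within $\frac12+\eps$. This holds for both constraints $|S|=k$ and $|S|\le k$, and even for simple, unweighted, acyclic graphs.
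\end{theorem}

Our instances can also be read as instances of a well-studied problem in revenue management. For assortment optimization under the Markov chain choice model \cite{BGG16} with a cardinality constraint, D\'esir, Goyal, Segev and Ye \cite{DGSY20} gave a $(\frac12-\eps)$-approximation and proved APX-hardness. Their ratio is optimal as well.

\begin{corollary}\label{cor:markov}
Assume SSEH. For every $\eps>0$, it is NP-hard to approximate cardinality-constrained assortment optimization under the Markov chain choice model within $\frac12+\eps$.
\end{corollary}

The density of the instances in Theorem~\ref{thm:main} tends to zero with $\eps$. Our second theorem shows that $\frac12$ can be beaten at every small constant density, and that the SoS hierarchy cannot do so by more than a constant times our margin. Let $\SOS_D$ be the value of the degree-$D$ relaxation.

\begin{theorem}\label{thm:density}
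There are absolute constants $c,C>0$ such that the following holds for all sufficiently small $q>0$, with $\delta=(q\ln\frac1q)^{1/3}$.
\begin{enumerate}
\item[(a)] There are $\gamma>0$ and arbitrarily large instances with $k=\lfloor qn\rfloor$ for which $\OPT\le(\frac12+C\delta)\SOS_{\lfloor\gamma n\rfloor}$.
\item[(b)] For instances of density $q$, there is a randomized $(\frac12+c\delta)$-approximation algorithm. It rounds the relaxation of degree $\poly(1/q)$ and runs in polynomial time for fixed $q$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:density} is unconditional. Reversing all arcs and complementing $S$ gives the same statements for densities close to $1$. Part (a) is a lower bound against SoS only; we do not prove SSEH-hardness with this dependence on $q$.

\subsection{Related Results}

Austrin and Stankovi\'c \cite{AS19} proved that the ratio $0.858$ for undirected graphs is optimal under UGC. Du \cite{Du26} recently gave a dictatorship test with heterogeneous biases for MAX DI-CUT with the constraint $|S|\le k$. Ghoshal and Lee \cite{GL23} convert integrality gaps for globally constrained problems into SSEH-hardness, but with a loss that is too large for a tight result here. The authors of \cite{BHPZ25} ask whether a bisection constraint makes MAX DI-CUT harder. That question concerns $k=n/2$, and we do not address it.

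For general non-monotone submodular functions given by a value oracle, Oveis Gharan and Vondr\'ak \cite{OV11} proved hardness below $\frac12$. Their instances are directed \emph{hypergraphs} with many tails and few heads, and our graphs have a similar shape. Their bound cannot hold for graphs, because of \cite{AHS01}.

An intermediate step of our reduction is a hardness result for a form of bipartite expansion. Results of this kind appear in \cite{KS16,Man17}, where the soundness case says that sets have large neighborhoods. We need the stronger conclusion that the arcs leaving a set are nearly uniformly distributed. We get it from the leftover hash lemma \cite{ILL89}.

Our SoS lower bound uses the pseudo-expectations of Grigoriev \cite{Gri01}, Schoenebeck \cite{Sch08} and Tulsiani \cite{Tul09}. Bhaskara et al.\ \cite{BCGVZ12} used the same kind of random constraint system for Densest $k$-Subgraph. Our rounding is a bias-dependent form of RPR$^2$ \cite{FL06}.

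\subsection{Technical Overview}

The calculations in this subsection are only meant as motivation.

\paragraph{The blueprint.} Let $0<q\ll\eta\ll1$. There are three biases and two configurations.
\begin{center}
\begin{tabular}{lcc}
vertices & bias & measure\\\hline
tails & $q$ & $1$\\
heads & $1-\eta$ & $0$\\
sink & $0$ & $0$
\end{tabular}
\qquad
\begin{tabular}{lcc}
arcs & configuration & weight\\\hline
tail $\to$ head & $(q,\,1-\eta,\,q)$ & $1/q$\\
head $\to$ sink & $(1-\eta,\,0,\,1-\eta)$ & $1$\\
&&
\end{tabular}
\end{center}
The relaxation has value $2-\eta$. It keeps almost all heads in $S$, and yet claims that every chosen tail points only to heads outside $S$.

Since the tails carry all the measure, $t(q)=q$ is forced. The heads are free, so let $t(1-\eta)=1-h$. The first configuration has correlation about $\sqrt{q/\eta}$, and the Gaussian of a chosen tail is about $\sqrt{2\ln(1/q)}$. Hence a chosen tail finds its head outside $S$ with probability only $h+O(\sqrt{q\ln(1/q)/\eta})$. The two kinds of arcs contribute about $h$ and $1-h$, for a total of about $1$ whatever $h$ is. The two error terms balance at $\eta=(q\ln\frac1q)^{1/3}$, which is the rate in Theorem~\ref{thm:density}.

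\paragraph{From the blueprint to hard instances.} In the soundness case, the arcs that leave any $q$ fraction of the tails must be spread almost uniformly over the heads. In other words, the graph between tails and heads must be a randomness extractor. SSEH supplies a graph in which the edges leaving a small set do not concentrate on any set of comparable size. Hashing the endpoints into suitably few buckets turns this into uniformity, while a non-expanding set still reaches only a small fraction of the buckets. We then make the heads weightless by taking many copies of each tail.

\paragraph{The algorithm.} Independent rounding with $t(p)=\min(p,\frac12)$ already achieves $\frac12$. We perturb this function by $O(\delta)$ and add a weak Gaussian correlation. The strength of the correlation depends on the biases, so that it pays for the perturbation where this is needed and does little harm elsewhere.

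\subsection*{Outline}

Section~\ref{sec:prelim} collects the tools that we use. Theorem~\ref{thm:main} and Corollary~\ref{cor:markov} are proved in Section~\ref{sec:hard}, and Theorem~\ref{thm:density} in Section~\ref{sec:density}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Facts about Gaussians and hashing}

Let $\Phi$ be the standard normal distribution function. The following facts are standard.

\begin{lemma}\label{lem:gauss}
Let $G,G'$ be jointly normal standard Gaussians with correlation $\rho$.
\begin{enumerate}
\item[(i)] $\E[\sgn(G)\sgn(G')]=\frac2\pi\arcsin\rho$.
\item[(ii)] If $f(G)$ and $g(G')$ have mean zero, then $|\E[f(G)g(G')]|\le|\rho|\sqrt{\Var f(G)\,\Var g(G')}$.
\item[(iii)] $\E[G\mid G>\tau]\le\tau+1/\tau$ for $\tau>0$.
\item[(iv)] $2\Phi(x)-1\le\frac45x$ for $x\ge0$, and $2\Phi(x)-1\ge\frac23x$ for $0\le x\le1$.
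\end{enumerate}
\end{lemma}

A family $\mathcal H$ of maps $V\to[M]$ is \emph{universal} if $\Pr_{f\in\mathcal H}[f(v)=f(v')]\le1/M$ whenever $v\ne v'$. Such a family can be listed in time $\poly(|V|,M)$ \cite{CW79}.

\subsection{Small set expansion}

We represent a regular weighted graph on $V$ by its symmetric stochastic matrix $P$, and write $P(S,T)=\sum_{u\in S,v\in T}P_{uv}$.

\begin{hypothesis}[SSEH \cite{RS10}]
For every $\eta>0$ there is $\sigma>0$ such that, given $P$ and $s=\sigma|V|$, it is NP-hard to distinguish between the following cases.
\begin{itemize}
\item YES: some $S$ with $|S|=s$ has $P(S,S)\ge(1-\eta)s$.
\item NO: every $S$ with $|S|=s$ has $P(S,S)\le\eta s$.
\end{itemize}
\end{hypothesis}

\subsection{SoS relaxations}

A degree-$D$ \emph{pseudo-expectation} for CC-DI-CUT is a linear functional $\pE$ on polynomials of degree at most $D$ in variables $(X_v)_{v\in V}$, taken modulo $X_v^2=X_v$. It must satisfy $\pE1=1$, $\pE f^2\ge0$ for $\deg f\le D/2$, and $\pE[(\sum_vX_v-k)f]=0$ for $\deg f<D$. Writing $\omega_{uv}$ for the arc weights, $\SOS_D$ is the maximum of $\sum\omega_{uv}\pE[X_u(1-X_v)]$. Let $W=\sum\omega_{uv}$.

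\begin{lemma}[Raghavendra and Tan \cite{RT12}]\label{lem:rt}
For every fixed $\xi>0$, one can compute in polynomial time, from the relaxation of degree $\poly(1/\xi)$, numbers $p_v\in[0,1]$ and vectors $\bw_v$ with the following properties.
\begin{enumerate}
\item[(i)] $\sum_vp_v=k$ and $\|\bw_v\|^2=p_v(1-p_v)$.
\item[(ii)] For all $u,v$, some distribution on $\{0,1\}^2$ has means $p_u,p_v$ and covariance $\bw_u\cdot\bw_v$.
\item[(iii)] $n^{-2}\sum_{u,v}|\bw_u\cdot\bw_v|\le\xi$.
\item[(iv)] The numbers $z_{uv}=p_u(1-p_v)-\bw_u\cdot\bw_v$ satisfy $\sum\omega_{uv}z_{uv}\ge\OPT-\xi W$.
\end{enumerate}
\end{lemma}

In \cite{RT12}, property (iii) is stated for mutual information. Pinsker's inequality gives the form above.

\section{One half is optimal}\label{sec:hard}

We first isolate the combinatorial object that realizes the blueprint. We then show that it is hard to recognize, and finally remove the weights.

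\subsection{Realizing the blueprint}

\begin{definition}
A \emph{system} $\Sigma=(A,B,\nu,s)$ consists of finite sets $A$ and $B$, a probability distribution $\nu_a$ on $B$ for each $a\in A$, and an integer $1\le s\le|A|$.
\begin{itemize}
\item $\Sigma$ is \emph{$\eps$-concentrated} if there are $T\subseteq A$ and $H\subseteq B$ with $|T|=s$, $|H|\le\eps|B|$ and $\sum_{a\in T}\nu_a(H)\ge(1-\eps)s$.
\item $\Sigma$ is \emph{$\eps$-extracting} if $\sum_{a\in T}\nu_a(H)\le s\,(|H|/|B|+\eps)$ for all $H\subseteq B$ and all $T\subseteq A$ with $|T|\le s$.
\end{itemize}
\end{definition}

The polytope $\{x\in[0,1]^A:\sum_ax_a\le s\}$ has integral vertices. By scaling into this polytope, we see that an $\eps$-extracting system satisfies
\begin{equation}\label{eq:frac}
\frac1s\sum_ax_a\nu_a(H)\le(1+\eps)\Bigl(\frac{|H|}{|B|}+\eps\Bigr)
\qquad\text{for all }x\in[0,1]^A\text{ with }\sum_ax_a\le(1+\eps)s.
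\end{equation}

For an integer $N\ge1$, the graph $G(\Sigma,N)$ has \emph{tails} $A\times[N]$, \emph{heads} $B$, and one \emph{sink}. There is an arc of weight $\nu_a(b)/(sN)$ from each tail $(a,i)$ to each head $b$, and an arc of weight $1/|B|$ from each head to the sink.

\begin{lemma}\label{lem:graph}
Let $0<\eps\le1$.
\begin{enumerate}
\item[(a)] If $\Sigma$ is $\eps$-concentrated, then some $S$ with $|S|\le sN+|B|$ has $\val(S)\ge2-2\eps$.
\item[(b)] If $\Sigma$ is $\eps$-extracting, then every $S$ with $|S|\le(1+\eps)sN$ has $\val(S)\le1+3\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $S=(T\times[N])\cup(B\setminus H)$. Each of the two kinds of arcs contributes at least $1-\eps$.

For (b), let $H=B\setminus S$ and $h=|H|/|B|$, and let $x_a$ be the fraction of the copies of $a$ that lie in $S$. The arcs leaving tails contribute $\frac1s\sum_ax_a\nu_a(H)$, and those leaving heads contribute at most $1-h$. By \eqref{eq:frac}, the total is at most $(1+\eps)(h+\eps)+1-h\le1+3\eps$.
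\end{proof}

\subsection{From small set expansion to extractors}

\begin{lemma}\label{lem:sse}
Assume SSEH. For every $\eps>0$, it is NP-hard to distinguish $\eps$-concentrated systems from $\eps$-extracting systems.
\end{lemma}
\begin{proof}
Choose $\zeta\le\eps/2$ with $1/\zeta$ an integer, and put $K=\zeta^{-3}$ and $\eta=\zeta/(9K)$. Let $(P,s)$ be an instance of small set expansion with parameter $\eta$. We may assume that $s\ge2$. Let $M=s/\zeta$, and let $\mathcal H$ be a universal family of maps $V\to[M]$. Set
\[
A=V,\qquad B=\mathcal H\times[M].
\]
Let $\nu_a$ be the law of $(f,f(v))$, where $f\in\mathcal H$ is uniform and $v$ is drawn independently from the row $P_{a,\cdot}$.

In the YES case, let $T$ be the non-expanding set and let $H=\{(f,f(v)):f\in\mathcal H,\ v\in T\}$. Then $|H|/|B|\le s/M=\zeta$ and $\sum_{a\in T}\nu_a(H)\ge P(T,T)\ge(1-\eta)s$. So the system is $\eps$-concentrated.

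In the NO case, fix $T$ and $H$. Enlarging $T$ if necessary, we assume that $|T|=s$. Consider the probability distribution $\pi(v)=P(T,\{v\})/s$, and let $Z=\{v:\pi(v)>1/(Ks)\}$, so that $|Z|\le Ks$. Split $T$ into at most $3$ pieces and $Z$ into at most $3K$ pieces, each of size at most $\lfloor s/2\rfloor$. A piece $T'$ of $T$ and a piece $Z'$ of $Z$ lie in a common set of size $s$, and so $P(T',Z')\le\eta s$. Therefore
\[
\pi(Z)\le9K\eta=\zeta .
\]

Let $\pi'$ be the restriction of $\pi$ to $V\setminus Z$, and let $\theta\le1$ be its total mass. Define $F(f,y)=M\pi'(f^{-1}(y))$ on $B$. Under the uniform distribution on $B$ we have $\E F=\theta$, and universality gives
\[
\E F^2=M\sum_{v,v'}\pi'(v)\pi'(v')\Pr_f[f(v)=f(v')]\le\frac{M}{Ks}+\theta^2=\zeta^2+\theta^2 .
\]
Hence $\E|F-\theta|\le\zeta$, and
\[
\frac1s\sum_{a\in T}\nu_a(H)\le\pi(Z)+\E[F\one_H]\le\frac{|H|}{|B|}+2\zeta .
\]
So the system is $\eps$-extracting.
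\end{proof}

Taking $N=\lceil|B|/\eps\rceil$ and $k=sN+|B|$, Lemmas~\ref{lem:graph} and~\ref{lem:sse} already prove Theorem~\ref{thm:main} for weighted graphs and the constraint $|S|\le k$.

\subsection{Removing the weights}

We replace the weights by pairwise independent samples.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps\le1$ and let $\Sigma$ be given by Lemma~\ref{lem:sse}. Put $J=\lceil|A|/\eps\rceil^2$, and let $Q\ge\max(J,|B|/\eps)$ be a prime of polynomial size. For each $a$, round $\nu_a$ to a distribution $\nu'_a$ whose values are multiples of $1/Q$, so that $|\nu'_a(H)-\nu_a(H)|\le|B|/Q\le\eps$ for all $H$. Choose a map $g_a:\F_Q\to B$ that sends the uniform distribution to $\nu'_a$. Set
\[
k=sQ^2+|B|J\le(1+\eps)sQ^2 .
\]

The graph has tails $A\times\F_Q^2$, heads $B\times[J]$, $\lfloor sQ^2/|B|\rfloor$ sinks, and $k$ isolated vertices. For every $j\in[J]$, the tail $(a,\lambda,\mu)$ has an arc to the head $(g_a(\lambda j+\mu),j)$. Every head has an arc to every sink. This graph is simple and acyclic. We count arcs in units of $sQ^2J$, so the arcs leaving one head have total value between $(1-\eps)/(|B|J)$ and $1/(|B|J)$.

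Suppose that $\Sigma$ is $\eps$-concentrated, with sets $T$ and $H$. Take the tails $T\times\F_Q^2$, the heads $(B\setminus H)\times[J]$, and enough isolated vertices to reach size exactly $k$. The value is at least $(1-2\eps)+(1-\eps)^2\ge2-4\eps$.

Suppose that $\Sigma$ is $\eps$-extracting, and let $|S|\le k$. Put $H_j=\{b:(b,j)\notin S\}$, and let $h$ be the average of $|H_j|/|B|$. Let $F(a,\lambda,\mu)$ be the fraction of the arcs of this tail that end outside $S$. For uniform $(\lambda,\mu)$, the points $\lambda j+\mu$ are pairwise independent and uniform. So $F(a,\lambda,\mu)$ has mean $\E_j\nu'_a(H_j)$ and variance at most $1/(4J)$. Its mean absolute deviation is therefore at most $\eps/|A|$. If $x_a$ is the fraction of the tails $(a,\cdot,\cdot)$ in $S$, then by \eqref{eq:frac} the tails contribute at most
\[
\frac1s\sum_ax_a\E_j\nu'_a(H_j)+\frac1s\cdot|A|\cdot\frac{\eps}{|A|}\le(1+\eps)(h+2\eps)+\eps .
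\]
The heads contribute at most $1-h$, so $\val(S)\le1+6\eps$. The ratio $(1+6\eps)/(2-4\eps)$ tends to $\frac12$ as $\eps\to0$.
\end{proof}

\subsection{Assortment optimization}

In the Markov chain choice model, each product has a revenue, and the products together with an absorbing no-purchase state are the states of a Markov chain with a given initial distribution. The seller offers a set $S$ of at most $k$ products. A customer follows the chain and buys the first product of $S$ that she visits, if there is one. The goal is to maximize the expected revenue.

\begin{proof}[Proof of Corollary~\ref{cor:markov}]
Let $\Sigma$ be given by Lemma~\ref{lem:sse}, and put $N=\lceil|B|/\eps\rceil$ and $k=sN+|B|$. The products are the heads and tails of $G(\Sigma,N)$. Heads have revenue $1$ and tails have revenue $|A||B|/s$. The customer starts at a uniformly random head. From head $b$ she moves to tail $(a,i)$ with probability $\nu_a(b)/(|A|N)$; these probabilities sum to at most $1$. All other transitions lead to the no-purchase state. The expected revenue of $S$ is
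\[
\frac{|B\cap S|}{|B|}+\sum_{(a,i)\in S}\ \sum_{b\in B\setminus S}\frac{\nu_a(b)}{sN}.
\]
This is $\val(S)$ in $G(\Sigma,N)$, so Lemma~\ref{lem:graph} applies.
\end{proof}

\section{The advantage over one half at constant density}\label{sec:density}

Throughout this section, $q$ is sufficiently small and $\delta=(q\ln\frac1q)^{1/3}$.

\subsection{An integrality gap for linear degree}

Let $R=2^r$ be the power of two in $[1/\delta,2/\delta)$, and let $d$ be the largest power of two with $Rd\le1/(2q)$. Then $d>\delta/(8q)\ge R$. Put
\[
\eps=4\sqrt{\ln(Rd)/d}\le12\delta,\qquad\Delta=\lceil8R^3d^2/\eps^2\rceil .
\]
Let $\Gamma=\F_2^r$, and fix a surjective $\F_2$-linear map $\pi:\F_d\to\Gamma$. Consider the additive code
\[
\mathcal C=\{(u+\pi(av))_{a\in\F_d}:u\in\Gamma,\ v\in\F_d\}\subseteq\Gamma^{\F_d}.
\]
It has $Rd$ words, and any two coordinates of a random word are independent and uniform. Hence every nonzero word of the dual code $\mathcal C^\perp$ has at least three nonzero coordinates.

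Take $\ell$ variables $x_1,\dots,x_\ell\in\Gamma$ and $m=\Delta\ell$ random constraints, where $\ell\to\infty$. Constraint $j$ has indices $i(j,a)\in[\ell]$ for $a\in\F_d$ and a shift $b_j\in\Gamma^{\F_d}$, all independent and uniform. It requires that $x|_j:=(x_{i(j,a)})_a$ lie in $\mathcal C+b_j$. Define a system $\Sigma$ by
\[
A=\{(j,c):c\in\mathcal C+b_j\},\qquad B=[\ell]\times\Gamma,\qquad s=m,
\]
where $\nu_{(j,c)}$ is the law of $(i(j,a),c_a)$ for a uniform $a\in\F_d$.

\begin{lemma}\label{lem:random}
With probability $1-o(1)$, the system $\Sigma$ is $\eps$-extracting.
\end{lemma}
\begin{proof}
Fix $H\subseteq B$ of density $h$, and let
\[
Y_j=\sum_{c\in\mathcal C+b_j}\bigl(\nu_{(j,c)}(H)-h-\eps/2\bigr)_+\in[0,Rd].
\]
For a fixed $c_0\in\mathcal C$ and $c=c_0+b_j$, the $d$ pairs $(i(j,a),c_a)$ are independent and uniform in $B$. Hoeffding's inequality gives $\E Y_j\le Rd\,e^{-\eps^2d/2}=(Rd)^{-7}\le\eps/4$. The $Y_j$ are independent, so a second application gives
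\[
\Pr\Bigl[\sum_jY_j>\eps m/2\Bigr]\le\exp\Bigl(-\frac{m\eps^2}{8R^2d^2}\Bigr)\le e^{-\ell R}.
\]
There are only $2^{\ell R}$ sets $H$, so with probability $1-o(1)$ we have $\sum_jY_j\le\eps m/2$ for all of them. Then any $T$ with $|T|\le m$ satisfies $\sum_{a\in T}\nu_a(H)\le m(h+\eps/2)+\sum_jY_j\le m(h+\eps)$.
\end{proof}

For $y\in\Gamma^\ell$, let $\chi_y(x)=(-1)^{\langle y,x\rangle}$. A function of $x$ has \emph{width} at most $D$ if it is a linear combination of characters $\chi_y$ with $|\supp y|\le D$. Let $I_j(x)$ be the indicator that constraint $j$ holds. The next lemma follows \cite{Gri01,Sch08,Tul09}, and we include a proof for completeness.

\begin{lemma}\label{lem:pseudo}
There is $\gamma_0=\gamma_0(q)>0$ such that, with $D=\lfloor\gamma_0\ell/4\rfloor$ and probability $1-o(1)$, there is a linear functional $\pE$ on functions of width at most $D$ with the following properties: $\pE1=1$; $\pE f^2\ge0$ for $f$ of width at most $D/2$; and $\pE[I_jf]=\pE f$ for all $j$ and all $f$ of width at most $D-d$.
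\end{lemma}
\begin{proof}
The probability that some $t\le\ell/d$ constraints involve fewer than $dt-5t/4$ distinct indices is at most
\[
\binom mt2^{dt}(dt/\ell)^{5t/4}\le\bigl(C_q(t/\ell)^{1/4}\bigr)^t,
\]
where $C_q$ depends only on $q$. If $\gamma_0$ is small, these bounds sum to $o(1)$ over $1\le t\le\gamma_0\ell$. Assume that none of these events occurs.

For $\Lambda=(\lambda^1,\dots,\lambda^m)\in(\mathcal C^\perp)^m$, let $|\Lambda|$ be the number of nonzero $\lambda^j$. Define $y(\Lambda)\in\Gamma^\ell$ by $y(\Lambda)_i=\sum_{i(j,a)=i}\lambda^j_a$, and put $\sgn(\Lambda)=(-1)^{\sum_j\langle\lambda^j,b_j\rangle}$. Suppose that $|\Lambda|=t\le\gamma_0\ell$. There are $e\ge3t$ positions $(j,a)$ with $\lambda^j_a\ne0$, and they carry at least $e-5t/4$ distinct indices. At least $e-5t/2\ge t/2$ of these indices occur only once. Thus
\begin{equation}\label{eq:width}
|\Lambda|\le\gamma_0\ell\quad\Longrightarrow\quad|\Lambda|\le2\,|\supp y(\Lambda)|.
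\end{equation}

Call $y$ \emph{derivable} if $|\supp y|\le D$ and $y=y(\Lambda)$ for some $\Lambda$ with $|\Lambda|\le2D$. This $\Lambda$ is unique, by \eqref{eq:width} applied to the sum of two candidates. Set $\pE\chi_y=\sgn(\Lambda)$ for derivable $y$, and $\pE\chi_y=0$ for the other $y$ with $|\supp y|\le D$. If $y,y'$ are derivable and $|\supp(y+y')|\le D$, then \eqref{eq:width} shows that $y+y'$ is derivable and that $\pE\chi_{y+y'}=\pE\chi_y\,\pE\chi_{y'}$.

It follows that ``$y+y'$ is derivable'' is an equivalence relation on the vectors with support of size at most $D/2$. The matrix $(\pE\chi_{y+y'})$ on these vectors is block diagonal. On the class of $y_0$, its entries are $\pE\chi_{y+y_0}\,\pE\chi_{y'+y_0}$. So it is positive semidefinite.

Finally, $I_j$ is the average of $\sgn(\Lambda)\chi_{y(\Lambda)}$ over all $\Lambda$ that vanish outside coordinate $j$. Each such $y(\Lambda)$ is derivable and has support of size at most $d$. If $|\supp y|\le D-d$, then $y$ is derivable exactly when $y+y(\Lambda)$ is, and $\pE[\sgn(\Lambda)\chi_{y(\Lambda)}\chi_y]=\pE\chi_y$. Hence $\pE[I_j\chi_y]=\pE\chi_y$.
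\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}(a)]
Fix an outcome that satisfies both lemmas. Take the graph $G(\Sigma,1)$ and $k=m+\ell(R-1)$. The graph has $mRd+\ell R+1\le2mRd\le k/q$ vertices. Add isolated vertices until the number $n$ of vertices satisfies $\lfloor qn\rfloor=k$; then $n=O_q(\ell)$. Since $k\le(1+\eps)m$, Lemma~\ref{lem:graph}(b) gives $\OPT\le1+3\eps$.

Substitute
\[
X_{(j,c)}=\one[x|_j=c]\ \text{ for tails},\qquad X_{(i,u)}=\one[x_i\ne u]\ \text{ for heads},
\]
and $X_v=0$ for all other vertices. These are Boolean functions of width at most $d$, and $\sum_vX_v=\sum_jI_j+\ell(R-1)$. So Lemma~\ref{lem:pseudo} yields a pseudo-expectation of degree $\lfloor D/d\rfloor=\Omega_q(n)$.

If $X_{(j,c)}=1$, then $X_{(i(j,a),c_a)}=0$ for all $a$. The objective therefore equals $\frac1m\sum_jI_j+1-1/R$, which has pseudo-expectation $2-1/R\ge2-\delta$. The ratio is at most $(1+36\delta)/(2-\delta)=\frac12+O(\delta)$.
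\end{proof}

\subsection{A matching rounding scheme}

Let $q=k/n$, and put
\[
\beta=\delta/6000,\qquad\alpha=\tfrac12+\tfrac\beta3,\qquad\tau=\Phi^{-1}(1-\delta).
\]
As $q\to0$ we have $\tau^2\sim\frac23\ln\frac1q$, so we may assume that $\tau^2\ge\frac14\ln\frac1q\ge1$. Call a bias $p$ \emph{low} if $p\le\delta$, and \emph{high} if $p\ge1-\delta$. Define
\begin{gather*}
t(p)=\begin{cases}\frac12+\beta&\text{if $p$ is high,}\\ \min\{(1-\beta)p+\beta q,\ \frac12-\beta\}&\text{otherwise,}\end{cases}\\[4pt]
m(p)=\frac{\min(p,\frac12)}2,\qquad L(p)=\frac{\sqrt{\min(\delta,\tau^2p)}}{8\max(1-p,\delta)} .
\end{gather*}
The function $t$ satisfies, for all $p$,
\begin{equation}\label{eq:t}
t(p)\le(1-\beta)p+\beta q,\quad t(p)\ge(1-2\beta)\min(p,\tfrac12),\quad1-t(p)\ge(1-2\beta)\max(1-p,\tfrac12).
\end{equation}
For low $p$, let $\phi_p(G)=\one[G>\tau]/\delta-1$ and $\kappa(p)=2\tau$. For all other $p$, let $\phi_p(G)=\sgn(G)$ and $\kappa(p)=1$. In both cases $\phi_p(G)$ has mean zero and variance at most $1/\delta$, and $t(p)+m(p)\phi_p(G)\in[0,1]$.

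Given the output of Lemma~\ref{lem:rt}, set
\[
\by_v=\frac{L(p_v)}{m(p_v)\kappa(p_v)}\,\bw_v ,
\]
with $\by_v=0$ if $p_v=0$. We have $\|\by_v\|\le\frac12$. Indeed, the norm is at most $1/(8\sqrt{1-p_v})$ if $p_v$ is low, at most $\sqrt2/4$ if $\delta<p_v\le\frac12$, and at most $\frac12$ if $p_v>\frac12$.

The rounding samples standard Gaussians $(G_v)$ with $\E[G_uG_v]=\by_u\cdot\by_v$ for $u\ne v$. It then puts each $v$ in $S$, independently, with probability $t(p_v)+m(p_v)\phi_{p_v}(G_v)$.

Fix an arc $(u,v)$ with configuration $(p,p',z)=(p_u,p_v,z_{uv})$. We write $t,m,L,\kappa$ for the values at $p$, and $t',m',L',\kappa'$ for the values at $p'$. Put $\psi=z-p(1-p')=-\bw_u\cdot\bw_v$. The arc is cut with probability
\begin{equation}\label{eq:cut}
\Pi=t(1-t')-mm'J,\qquad\text{where }J=\E[\phi_p(G_u)\phi_{p'}(G_v)].
\end{equation}

\begin{lemma}\label{lem:linear}
Unless $p$ and $p'$ are both low, $\Pi=t(1-t')+\Theta\psi$ for some $\Theta\in[LL'/3,\,LL']$.
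\end{lemma}
\begin{proof}
If $p=0$ or $p'=0$, then $\psi=0=mm'$ and there is nothing to prove. Otherwise the correlation of $G_u$ and $G_v$ is $\rho=-LL'\psi/(mm'\kappa\kappa')$, and $|\rho|\le\frac14$. It suffices to show that $J$ has the sign of $\rho$ and that $\kappa\kappa'|\rho|/3\le|J|\le\kappa\kappa'|\rho|$. If neither bias is low, this follows from Lemma~\ref{lem:gauss}(i).

The claim about $J$ is symmetric in $u$ and $v$, so assume that $p$ is low and $p'$ is not. Then $\kappa\kappa'=2\tau$ and
\[
J=\E\Bigl[2\Phi\bigl(\rho G/\sqrt{1-\rho^2}\bigr)-1\ \Big|\ G>\tau\Bigr],
\]
which has the sign of $\rho$. Lemma~\ref{lem:gauss}(iii) and (iv) give $|J|\le2\tau|\rho|$. Next, we have $|\psi|\le p=2m$, $L\le\sqrt\delta/4$, and $m'\max(1-p',\delta)\ge\delta/4$. Thus $\tau|\rho|\le LL'/m'\le\frac18$, and $|J|\ge2\Phi(\tau|\rho|)-1\ge\frac23\tau|\rho|$.
\end{proof}

\begin{lemma}\label{lem:arc}
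Every arc is cut with probability $\Pi\ge\alpha z$.
\end{lemma}
\begin{proof}
Let $z^*=\min(p,1-p')\ge z$. We may assume that $z^*>0$.

If both biases are low, then $J\le1/\delta$ and $m'\le\delta/2$. So \eqref{eq:cut} gives $\Pi\ge(1-\beta)p(1-t')-p/4\ge0.7p\ge\alpha z$. If both biases exceed $\frac34$, then $\Pi\ge(\frac12-\beta)^2-\frac1{16}\ge\alpha/4\ge\alpha z$.

In all remaining cases Lemma~\ref{lem:linear} applies, and $LL'\le\frac1{16}<\alpha$. We have
\[
\Pi-\alpha z=t(1-t')-\alpha p(1-p')+(\Theta-\alpha)\psi ,
\]
where $\psi\le z^*-p(1-p')=z^*\min(1-p,p')$. Since $\Theta-\alpha<0$, the right side is smallest when $\psi$ equals this upper bound and $\Theta=LL'/3$. It therefore suffices to prove that
\[
U+U'\ge\alpha,\qquad\text{where}\quad U=\frac{t(1-t')}{z^*}\quad\text{and}\quad U'=\frac{LL'\min(1-p,p')}3 .
\]
By \eqref{eq:t}, we always have $U\ge\frac12(1-2\beta)^2\ge\frac12-2\beta$. So it is enough to show that $U\ge\alpha$ or that $U'\ge3\beta=\delta/2000$.

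\smallskip\noindent\emph{Case 1: $p$ is high.} Here $p'\le\frac34$, so $1-t'\ge1-p'-\beta q\ge(1-4\beta q)z^*$. Hence $U\ge(\frac12+\beta)(1-4\beta q)\ge\alpha$.

\smallskip\noindent\emph{Case 2: $p$ is low and $p'$ is not high.} Here $U\ge(1-\beta)(\frac12+\beta)\ge\alpha$.

\smallskip\noindent\emph{Case 3: $p$ is low and $p'$ is high.} If $p\le q/6$, then $t\ge(1+5\beta)p$ and $U\ge(1+5\beta)(\frac12-\beta)\ge\alpha$. Otherwise $\tau^2p\ge\delta^3/24$, so $L\ge\delta^{3/2}/40$. Also $L'=1/(8\sqrt\delta)$ and $\min(1-p,p')\ge\frac12$. Thus $U'\ge\delta/1920$.

\smallskip\noindent\emph{Case 4: $\delta<p<1-\delta$.} If $p'\le(1-p)/2$, then \eqref{eq:t} gives
\[
U\ge(1-2\beta)^2\,\frac{\min(p,\frac12)(1+p)}{2p}\ge(1-4\beta)\Bigl(\frac12+\frac\delta4\Bigr)\ge\alpha .
\]
Otherwise $p'>\delta/2$, so $L'\ge\sqrt{\delta/2}/8$. Also $L=\sqrt\delta/(8(1-p))$ and $\min(1-p,p')\ge(1-p)/2$. Thus $U'\ge\delta/(384\sqrt2)\ge\delta/2000$.
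\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}(b)]
If $n<q^{-8}$, use exhaustive search. Otherwise apply Lemma~\ref{lem:rt} with $\xi=q^8$ and round as above. By Lemma~\ref{lem:arc}, $\E\val(S)\ge\alpha(\OPT-\xi W)$, and by \eqref{eq:t}, $\E|S|\le k$.

We have $L(p)\le1/\sqrt\delta$ for all $p$. By Lemma~\ref{lem:gauss}(ii), the indicators of $u\in S$ and $v\in S$ have covariance at most $|\bw_u\cdot\bw_v|/\delta^2$ for $u\ne v$. So $\Var(|S|/n)\le1/n+\xi/\delta^2\le q^7$. By Chebyshev's inequality, $|S|>(1+q)k$ with probability at most $q^3$.

Now add or remove uniformly random vertices until the size is exactly $k$. Provided that $|S|\le(1+q)k$, each cut arc stays cut with probability at least $1-q$. The expected final value is therefore at least
\[
(1-q)\bigl(\alpha(\OPT-\xi W)-q^3W\bigr).
\]
A random set of size $k$ shows that $\OPT\ge q(1-q)W$. The ratio is thus $\alpha-O(q)=\frac12+\Omega(\delta)$.
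\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under SSEH, the approximation threshold of MAX DI-CUT with a cardinality constraint is exactly $\frac12$, and so is that of the corresponding Markov chain assortment problem. At a small constant density $q$, the SoS hierarchy gains $\Theta((q\log\frac1q)^{1/3})$ over $\frac12$. Several questions remain.

\begin{enumerate}
\item Can SSEH be replaced by $\mathrm P\ne\mathrm{NP}$, or by UGC, a proof of which was recently announced \cite{OAI26}? It would suffice to prove Lemma~\ref{lem:sse} under the weaker assumption.
\item Is the rate in Theorem~\ref{thm:density} optimal for all polynomial-time algorithms? Our reduction from small set expansion gives no quantitative control of the density.
\item What is the exact threshold at a given density, and in particular at $q=\frac12$? There the correlations in a hard blueprint no longer vanish, so a numerical search like that of \cite{BHPZ25} may be needed.
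\end{enumerate}

\end{document}
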